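# A Modulus Remnant Survives Resonant Decay into Axions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulus of mass $m$ that multiplies an axion kinetic term excites narrow instability bands as it oscillates. Linear analyses find growth rates above the Hubble rate $H$ but cannot say how much of the modulus is lost. We solve the narrow-band equations in closed form, including the redshift of the modes and backreaction on the homogeneous modulus to all orders. The final axion spectrum is the linear one with the momentum shifted into the complex plane by the perturbative width $\Gamma$, and the true depletion is the logarithm of the linear prediction. The resonance can lower the modulus number density only to about $\ln(H/\Gamma)$ times $m^3H/32\pi^2\Gamma$. We then allow fragmentation and rescattering, and prove from the Boltzmann equation that inverse decays leave a remnant of the same form. The logarithm is replaced by $0.13\,\delta^3$ if, during the last stage of stimulated decay, the axion spectrum varies by at most a factor of four within a fractional distance $\delta$ of $m/2$. For $m=100$ TeV, a coupling scale of $10^{-3}M_{\rm Pl}$ and $\delta=0.1$, the remnant dominates again, and the resonant axions carry less than $10^{-3}$ of the energy at reheating. The usual Wino and axion abundances then hold even if most of the condensate is destroyed.

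## I. Introduction

String and M-theory compactifications contain moduli that are displaced during inflation and later oscillate as pressureless matter [1]. In the $G_2$-MSSM the last modulus to decay reheats the universe, produces Wino-like dark matter, and dilutes the axion misalignment abundance [2]. These predictions require the modulus to dominate the energy density when it decays perturbatively.

Parametric resonance [3] could remove the modulus much earlier, and axions are natural products because their kinetic terms depend on the moduli [4,5]. Deal et al. [5] estimated that avoiding modulus domination requires an efficiency within about $10^{-15}$ of unity, and suggested that strong couplings might achieve it. Kane et al. [6] studied the $G_2$-MSSM effective theory. They found Wino production to be inefficient but identified narrow axion bands with growth rates well above $H$. They left the resulting depletion, and its effect on the two dark matter components, to a nonlinear study.

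The gain of a mode that redshifts through a narrow band is known for a prescribed background [7], as is the approach to the asymptotic decay rate [8]. The fate of the condensate has also been left open in recent work on saxions [9]. Lattice studies show that kinetic couplings can transfer energy efficiently [10], and that an inflaton can dominate again after trilinear preheating [11]. We know of no analytic lower bound on what survives in the cosmological problem.

In this paper we obtain two such bounds. The first follows from an exact solution of the narrow-band equations with a homogeneous modulus. The second allows the modulus to fragment and assumes no equation of motion for the axions, although its strength depends on the smoothness of their spectrum.

The first result builds on work outside cosmology. Our averaged equations are a mean-field limit of the driven Tavis–Cummings model. Its solution for a sweep from the infinite past already displays a threshold and a logarithmic remnant [12,13]. We treat a continuum of modes and a finite starting time, with modes already inside the band. The method is a Maxwell–Bloch Lax pair [14] with a variable spectral parameter [15].

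Section II derives both bounds, Section III applies them to dark radiation and dark matter, and Section IV summarizes what remains open. The Appendix proves the exact solution.

## II. Nonlinear Dynamics of the Modulus–Axion System

### A. The effective theory and the resonant gain

We use the axion sector of Ref. [6],

$$
\frac{\mathcal L}{\sqrt{-g}}=-\frac12(\partial X)^2-\frac12m^2X^2-\frac12Z(X)(\partial a)^2,\qquad Z=1+\frac X\Lambda+\cdots, \tag{1}
$$

where $\Lambda=\Lambda_a/\kappa_a$ in the notation of that paper and $m_a\ll m$ is neglected. The width for $X\to aa$ is

$$
\Gamma=\frac{m^3}{128\pi\Lambda^2}. \tag{2}
$$

We write $\Gamma_X$ for the total width, $M$ for the reduced Planck mass, $R$ for the scale factor, and $N$ for the comoving number density of moduli. The natural unit for $N$ is

$$
\mathcal N=\frac{m^3HR^3}{32\pi^2\Gamma},\qquad \tau\equiv\frac N{\mathcal N}. \tag{3}
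$$

For an initial amplitude $X_0=\epsilon\Lambda$, the largest Floquet exponent is $\mu=\epsilon m/4$, and modes sweep through the band at the rate $\sigma=mH$. The initial value of $\tau$ is

$$
\tau_0=\frac{2\pi\mu^2}{\sigma}=\frac{\pi\epsilon^2m}{8H}=0.96\,\epsilon\,\frac M\Lambda , \tag{4}
$$

where the last form assumes modulus domination. In linear theory a mode that crosses the whole band acquires the occupation number $e^{\tau_0}-1$ [7].

To include backreaction, write the axion modes as

$$
a_k=\frac{A_++A_-}{R\sqrt{2kZ}},\qquad \dot a_k=-\frac{ik}R\,\frac{A_+-A_-}{R\sqrt{2kZ}} .
$$

For a homogeneous modulus the equations of motion are

$$
\dot A_\pm=\mp\frac{ik}RA_\pm+\Big(H+\frac{\dot Z}{2Z}\Big)A_\mp, \tag{5}
$$

$$
\ddot X+3H\dot X+m^2X=-\frac{Z'}{ZR^4}\int\frac{d^3k}{(2\pi)^3}\,k\,{\rm Re}(A_+\bar A_-). \tag{6}
$$

Set $R(0)=1$, $\theta=m\int dt/R$ and $x=2k-m$, and define slow variables by

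$$
A_+=\alpha_xe^{-i\theta/2},\qquad A_-=\beta_xe^{i\theta/2},\qquad \dot X-imX=4\Lambda q\,e^{-i\theta}.
$$

We average over the fast phase and keep the leading order in $\epsilon$ and $Ht$. Near the band $k\,d^3k/(2\pi)^3=m^3dx/32\pi^2$, so

$$
\dot\alpha_x=-\frac{ix}2\alpha_x+q\beta_x,\qquad \dot\beta_x=\frac{ix}2\beta_x+\bar q\alpha_x, \tag{7}
$$

$$
\dot q=-i\sigma t\,q-\frac\Gamma{2\pi}\int\alpha_x\bar\beta_x\,dx . \tag{8}
$$

The initial data are $q=\mu$, $\alpha_x=1$ and $\beta_x=0$. Integrals over $x$ are limits over symmetric intervals, with the off-resonant vacuum contribution absorbed into $m$.

The occupation numbers are $n_x(t)=|\beta_x|^2=|\alpha_x|^2-1$, and $\tau(t)=2\pi|q|^2/\sigma$. Equations (7) and (8) conserve particle number:

$$
\tau(t)+\frac\Gamma\sigma\int n_x(t)\,dx=\tau_0 . \tag{9}
$$

Higher operators in $Z$ are among the terms dropped in the averaging. These terms have relative order $\epsilon$, and the initial burst lasts for $\mu t\sim\tau_0$. Quantitative accuracy therefore requires $\epsilon\tau_0\ll1$. Section II D does not need this condition.

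### B. Exact solution with backreaction

Let $D_\nu$ be the parabolic cylinder function, and define

$$
W(z)=\frac{\mu\,e^{3\pi i/4}}{\sqrt\sigma}\,\frac{D_{ip-1}(\zeta)}{D_{ip}(\zeta)},\qquad \zeta=\frac{e^{-3\pi i/4}z}{\sqrt\sigma},\qquad p=\frac{\tau_0}{2\pi}. \tag{10}
$$

Without the last term of Eq. (8), the final occupation numbers obey $n^{\rm lin}_x/(1+n^{\rm lin}_x)=|W(x)|^2$. Our first result is that the final occupation numbers $n_x$ of the nonlinear system obey

$$
\boxed{\ \frac{n_x}{1+n_x}=\Big|W\Big(x+\frac{i\Gamma}2\Big)\Big|^2 .\ } \tag{11}
$$

This holds for all positive $\mu$, $\sigma$ and $\Gamma$, and is proved in the Appendix. Backreaction to all orders amounts to a complex shift of the detuning.

As a check, take $\sigma\to0$ with $\Gamma\ll\mu$. Equation (11) gives the semicircle $n_x=\sqrt{4\mu^2-x^2}/\Gamma$, which contains exactly the initial number of particles.

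The number of moduli transferred to modes below $x$, in units of $\mathcal N$, is

$$
\ell(x)=\frac\Gamma\sigma\int_{-\infty}^xn_{x'}\,dx' . \tag{12}
$$

The Appendix shows that Eq. (11) implies

$$
\ell(x)=\ln\Big[1+\frac\Gamma\sigma\int_{-\infty}^xn^{\rm lin}_{x'}\,e^{-\Gamma(x-x')/\sigma}dx'\Big]+\varrho,\qquad |\varrho|\le\frac{\epsilon\Gamma}{4H}. \tag{13}
$$

The error $\varrho$ is below $10^{-20}$ in our examples, and the exponential factor is negligible while $\Gamma x/\sigma\ll1$. Thus, if linear theory predicts a loss $\ell^{\rm lin}$, the true loss is $\ln(1+\ell^{\rm lin})$.

We also show that, for $x>2\mu$,

$$
\Big|\int_{-\infty}^xn^{\rm lin}_{x'}dx'-(e^{\tau_0}-1)x\Big|\le2\mu\,e^{\tau_0}. \tag{14}
$$

The number that remains is therefore bounded below:

$$
\tau_0-\ell(x)\ \ge\ -\ln\Big[e^{-\tau_0}+\frac{\Gamma(x+2\mu)}\sigma\Big]-\frac{\epsilon\Gamma}{4H}. \tag{15}
$$

However large $\tau_0$ is, the modes initially in the band cannot exhaust the condensate.

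### C. Freeze-out of the condensate

Equations (11)–(15) are exact statements about Eqs. (7) and (8). We now convert them into a cosmological history by an asymptotic argument, taking $\tau_0\gg1$.

A mode with $x\gg\mu$ is populated as it crosses the band, near $t=x/\sigma$. Equations (13) and (14) then give

$$
e^{-\tau(t)}\simeq e^{-\tau_0}+\Gamma t\qquad (t\gg\mu/\sigma). \tag{16}
$$

By this time $\tau$ changes little during one crossing, so each mode acquires the occupation $e^\tau-1$. Pairs of modes cross at the comoving rate $m^3HR^3/32\pi^2=\Gamma\mathcal N$. Hence

$$
\dot N=-\Gamma\mathcal N\big(e^{N/\mathcal N}-1\big), \tag{17}
$$

which reproduces Eq. (16) at constant $\mathcal N$.

The growth of $\mathcal N$ ends the resonance. Write $\mathcal N=\mathcal N_0(1+bHt)$, where $b=3/2$ for matter and $b=1$ for radiation. For $u=N/\mathcal N_0\gg1$, Eq. (17) becomes $d(e^{-u})/dt\simeq\Gamma e^{-ubHt}$. Since $u$ varies only logarithmically, we may replace it in the last exponent by its final value $\tau_f$. This gives

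$$
e^{-\tau_f}\simeq e^{-\tau_0}+\frac\Gamma{bH\tau_f}, \tag{18}
$$

with relative corrections of order $1/\tau_f$ in the last term.

There is consequently a threshold $\tau_c$, defined by $e^{\tau_c}=bH\tau_c/\Gamma$. Below it the fraction lost is $\Gamma e^{\tau_0}/(bH\tau_0^2)$. Above it the surviving fraction is $\tau_c/\tau_0$. The relevant criterion is thus $\tau_0>\tau_c\approx\ln(H/\Gamma)$, which is much stronger than $\mu>H$.

### D. Fragmentation and rescattering

Amplified axions can coalesce into moving moduli, whose decays place new axions ahead of the band. If these arrive with occupation $f$, the right side of Eq. (17) is multiplied by $1+2f$. At constant $\mathcal N$ the solution is

$$
1-e^{-\tau}=(1-e^{-\tau_0})\exp\Big[-\Gamma\int(1+2f)\,dt\Big].
$$

Rescattering therefore lowers the logarithm in Eq. (18). It leaves $\tau$ of order unity or larger while $\Gamma\int f\,dt\lesssim1$, but beyond that it appears to destroy the remnant exponentially. We now show that inverse decays prevent this for a smooth spectrum.

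For a fragmented modulus the kinetic description [16] replaces the coherent one. The two regimes are compared in Refs. [7,17]. Let $F$ and $f$ be spatially homogeneous distributions of moduli and axions. Along a trajectory with physical momentum $P\propto1/R$ and energy $E$,

$$
\frac{dF}{dt}=-\frac mE\Big[\Gamma_XF+\Gamma\big\langle F(f_1+f_2)-f_1f_2\big\rangle\Big]. \tag{19}
$$

Here $f_{1,2}$ are evaluated at the daughter momenta, and the brackets average over decay directions in the rest frame. We allow $f$ to be any nonnegative function of momentum and time.

Fix $\delta>0$. Let $f_-(t)$ and $f_+(t)$ be the smallest and largest values of $f$ on the shell of physical momenta $|\ln(2k/m)|\le\delta$. For any interval $[t_*,T]$ define

$$
I=4\Gamma\int_{t_*}^Tf_-\,dt,\qquad \Delta=\Gamma_X(T-t_*)+2\Gamma\int_{t_*}^T\max(f_+-4f_-,0)\,dt . \tag{20}
$$

The quantity $I$ is a depth for stimulated decay. Before perturbative decay, $\Delta$ is negligible if the spectrum varies by at most a factor of four across the shell. Irregularities at occupations $f\ll H/\Gamma$ contribute little.

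Call a modulus slow if $P\le m\sinh\delta$, and let $N_s$ be the comoving number of slow moduli at $t_*$. Assume that $HR^2$ does not decrease, as holds for any mixture of matter and radiation. Our second result is

$$
\boxed{\ N(T)\ \ge\ e^{-\Delta}\Big[N_se^{-2I}+\frac{\delta^3}3\,\mathcal N_*\big(1-e^{-I}\big)^2\Big],\ } \tag{21}
$$

where $\mathcal N_*=\mathcal N(t_*)$.

To prove this, note that a modulus with $P=m\sinh Y$ has daughters with energies between $me^{-Y}/2$ and $me^Y/2$. Both daughters of a slow modulus therefore lie in the shell, and redshift keeps the modulus slow. Its loss rate is at most

$$
\Gamma_X+2\Gamma f_+\le\Gamma_X+8\Gamma f_-+2\Gamma\max(f_+-4f_-,0).
$$

It thus survives from $t$ to $T$ with probability at least $e^{-\Delta-2I(t)}$, where $I(t)=4\Gamma\int_t^Tf_-\,dt'$.

Slow moduli are created per unit physical volume at a rate of at least

$$
\Gamma f_-^2\int_{\rm slow}\frac{d^3P}{(2\pi)^3}\frac mE=\frac{\Gamma m^3f_-^2}{2\pi^2}\int_0^\delta\sinh^2Y\,dY\ \ge\ \frac{\Gamma m^3\delta^3}{6\pi^2}f_-^2 .
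$$

Equation (19) is linear in $F$. Integrating it and discarding the other moduli gives

$$
e^\Delta N(T)\ge N_se^{-2I}+\frac{\Gamma m^3\delta^3}{6\pi^2}\int_{t_*}^TR^3f_-^2e^{-2I(t)}dt . \tag{22}
$$

The Cauchy–Schwarz inequality removes the unknown history of $f_-$:

$$
\int_{t_*}^T R^3f_-^2e^{-2I(t)}dt\;\int_{t_*}^T\frac{dt}{R^3}\ \ge\ \Big(\int_{t_*}^T f_-e^{-I(t)}dt\Big)^2=\frac{(1-e^{-I})^2}{16\Gamma^2}. \tag{23}
$$

Finally, $HR^2\ge H_*R_*^2$ implies $\int dt/R^3=\int dR/(HR^4)\le1/(H_*R_*^3)$. Substitution in Eq. (22) proves Eq. (21).

The bound covers two cases. If the total depth is below one, at least a fraction $e^{-2-\Delta}$ of the slow moduli survives. Otherwise we choose $t_*$ so that $I=1$, and obtain

$$
N(T)\ \ge\ 0.13\,e^{-\Delta}\,\delta^3\,\mathcal N_* . \tag{24}
$$

In the second case, Eq. (19) and the smoothness of $f$ are needed only during the last unit of depth. The earlier evolution may involve broad resonance, large amplitudes and arbitrary higher operators, and it may destroy the condensate completely. The mechanism is that stimulated loss is linear in $f$ while regeneration is quadratic. Any other process that removes slow moduli during the last stage adds its integrated rate to $\Delta$.

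## III. Consequences for Two-Component Dark Matter

The numbers in this section are estimates for $m=100$ TeV. We take a perturbative branching ratio $B=\Gamma/\Gamma_X=0.1$, roughly the largest allowed by dark radiation limits [18].

### A. Axions

Suppose first that the total width is gravitational, $\Gamma_X=D_Xm^3/M^2$, as in the standard $G_2$-MSSM. Then $M/\Lambda=(128\pi BD_X)^{1/2}$, and Eq. (4) gives $\tau_0\lesssim6\sqrt{D_X}$ for $\epsilon\le1$.

For $D_X=1$ the threshold is $\tau_c\approx66$, and the resonance removes a fraction of order $10^{-26}$. Higher operators correct $\tau_0$ near $\epsilon=1$, but they would have to increase it tenfold to matter.

Now consider $\Lambda=10^{-3}M$, the value discussed in Ref. [6], with the visible couplings enhanced so that $B$ remains acceptable. Here $\tau_0\approx960\,\epsilon$ and $\tau_c\approx50$. Substantial depletion therefore begins at $\epsilon\approx0.05$.

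Write the remnant as $N=\xi\mathcal N_*$, where $\xi$ is supplied by Eq. (18) or Eq. (24). Its rest energy, as a fraction of the total energy at $t_*$, is

$$
\Omega=\frac{4\xi}{3\pi}\,\frac m{H_*}\,\frac{\Lambda^2}{M^2}.
$$

The radiation present at $t_*$ redshifts relative to this remnant. If the remnant dominates at decay, then $(R_{\rm rh}/R_*)^3\simeq\Omega H_*^2/\Gamma_X^2$. The ratio of that radiation to the modulus energy at reheating is then at most

$$
r\simeq\Omega^{-4/3}\Big(\frac{\Gamma_X}{H_*}\Big)^{2/3}=\Big[\frac{9\pi}{2048\,B\xi^2}\,\frac{mH_*M^4}{\Lambda^6}\Big]^{2/3}. \tag{25}
$$

The least favorable choice is the largest $H_*$. Taking the modulus-dominated value at $\epsilon=1$, namely $H_*=m\Lambda/\sqrt6M$, gives

$$
r\lesssim2\times10^{-9}\,\xi^{-4/3}\Big(\frac{0.1}B\Big)^{2/3}\Big(\frac m{100\ {\rm TeV}}\Big)^{4/3}\Big(\frac{10^{-3}M}\Lambda\Big)^{10/3}. \tag{26}
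$$

Extrapolating the homogeneous result $\xi\approx50$ to this amplitude gives $r\sim10^{-11}$. With rescattering, $\delta=0.1$ and $\Delta\ll1$, Eq. (24) gives $r\lesssim3\times10^{-4}$. The corresponding addition to $\Delta N_{\rm eff}$ is at most about $7r$. The bound ceases to guarantee renewed domination only for $\delta\lesssim0.01$.

Stimulated decay cannot linger until reheating. The energy in the shell is at least $f_-m^4\delta/16\pi^2$ and at most $3H^2M^2$. Hence $4\Gamma f_-<H$ once $H<(2\delta/3\pi)\,m\Lambda^2/M^2$. In our example this is more than fourteen orders of magnitude above $\Gamma_X$.

### B. Wino-like LSPs

When $r\ll1$, the reheating temperature is fixed by $\Gamma_X$ and is about 2 GeV in the strongly coupled example. The Wino yield from decay is proportional to $T_{\rm rh}/m$, and the yield after efficient annihilation is $H/(\langle\sigma v\rangle s)$, where $s$ is the entropy density [2]. Neither depends on the comoving number of moduli. Early depletion therefore changes the Wino abundance only at relative order $r$.

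The remnant dominates again at $H\sim\Omega^2H_*$, which is at least of order $10^{-3}$ eV for $\delta=0.1$. Much lighter axions begin to oscillate after this time. Their misalignment abundance is the standard one, provided the amplified fluctuations remain small compared with the decay constant.

The resonant axions also make little dark matter. Decays and inverse decays produce at most two per initial modulus, so their yield is at most $(3T_{\rm rh}/2m)\,N_{\rm initial}/N$. For $\epsilon=1$ and $\delta=0.1$, their share of the dark matter is below about $m_a/(2\times10^{-3}\ {\rm eV})$. This is negligible for a QCD axion with a decay constant near the unification scale.

## IV. Conclusions

The narrow axion resonance with homogeneous backreaction has the closed-form solution (11). It gives a depletion threshold at $\tau_0\approx\ln(H/\Gamma)$ and a remnant that depends only logarithmically on the initial amplitude. When rescattering invalidates this solution, Eq. (21) shows that inverse decays regenerate moduli at the same scale, $m^3H/32\pi^2\Gamma$.

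For an order-one gravitational width coefficient and an allowed axion branching ratio, the threshold is not reached. For the much stronger coupling considered in Ref. [6], most of the condensate can be lost. Provided the late axion spectrum is moderately smooth, the remnant still controls reheating and the division of dark matter between Winos and axions.

Equations (11) and (21) are proved within the averaged and kinetic descriptions, respectively, rather than in the full quantum field theory. The freeze-out formula (18) is asymptotic. We have not derived $\delta$ from the initial conditions, and Eq. (21) does not protect the remnant against a spectrum with very sharp features. The strongly coupled conclusion is conditional in this respect. A lattice calculation can test it by measuring the axion spectrum near $k=m/2$ as stimulated decay ends.

## Appendix: Solution of the Backreaction Equations

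### 1. The complex shift

Equation (7) gives $\partial_t(\alpha_x\bar\beta_x)=-ix\,\alpha_x\bar\beta_x+q(1+2n_x)$. The source in Eq. (8) is therefore

$$
\int\alpha_x\bar\beta_x\,dx=\pi q(t)+2\int_0^tds\,q(s)\int dx\,n_x(s)e^{-ix(t-s)}.
$$

The first term is perturbative damping. The second converges absolutely, because Eq. (9) gives $|q|\le\mu$ and $\int n_x\,dx\le2\pi\mu^2/\Gamma$.

Define $J={\rm diag}(1,-1)$ and

$$
Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},\qquad U(z)=-\frac{iz}2J+Q,\qquad S_x=\begin{pmatrix}1+2n_x&-2\alpha_x\bar\beta_x\\2\bar\alpha_x\beta_x&-1-2n_x\end{pmatrix}.
$$

Equations (7) and (8) imply

$$
\dot S_x=[U(x),S_x],\qquad \dot Q+\frac{i\sigma t}2[J,Q]=\frac\Gamma{8\pi}\int[J,S_x]\,dx . \tag{A1}
$$

For ${\rm Im}\,z>0$ introduce

$$
C=\frac{i\Gamma}{4\pi}\int\frac{S_x\,dx}{x-z},\qquad \sigma V=-U-\frac{i\sigma t}2J+C . \tag{A2}
$$

Since $U(x)-U(z)=-i(x-z)J/2$, the first equation of (A1) gives $\dot C+[C,U]=(\Gamma/8\pi)\int[J,S_x]\,dx$. The second then yields

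$$
\partial_tV-\partial_zU+[V,U]=0 . \tag{A3}
$$

The entries of $S_x-J$ are bounded by $2n_x+2\sqrt{n_x}$. By Eq. (9) and the Cauchy–Schwarz inequality, $C$ is bounded uniformly in time at fixed $z$. Initially $S_x=J$, so $C=-\Gamma J/4$.

For ${\rm Im}\,z>0$, the Dirac system $\dot\psi=U\psi$ has a solution $\psi=\psi_2\,(w,1)^T$, unique up to normalization, that is square integrable at late times. Its Weyl function $w(z,t)$ is analytic in $z$ and obeys $|w|<1$ [19]. Normalize $\psi_2(z,0)=1$.

By Eq. (A3), $\chi=\partial_z\psi-V\psi$ solves the same system. Since $U$ is traceless, the determinant

$$
\det(\chi,\psi)=\psi_2^2\big[\partial_zw-V_{12}-2V_{11}w+V_{21}w^2\big] \tag{A4}
$$

is independent of time. Cauchy's estimate gives $|\partial_zw|\le1/{\rm Im}\,z$, so the bracket grows at most linearly in $t$. Meanwhile $\dot\psi_2/\psi_2=iz/2+\bar qw$, so $\psi_2$ decays exponentially for ${\rm Im}\,z>2\mu$. The determinant therefore vanishes there, and by analyticity throughout the upper half-plane. At $t=0$ this reads

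$$
\sigma\,\partial_zw=i\Big(z+\frac{i\Gamma}2\Big)w-\mu+\mu w^2 . \tag{A5}
$$

The recurrence relations for $D_\nu$ show that $W(z+i\Gamma/2)$ solves Eq. (A5). It is bounded at large $\rho$ along the ray $z+i\Gamma/2=\rho e^{3\pi i/4}$. The difference $d$ of two bounded solutions $w_1,w_2$ obeys

$$
\sigma\,\partial_zd=\big[i(z+i\Gamma/2)+\mu(w_1+w_2)\big]d .
$$

Along this ray it grows as $e^{\rho^2/2\sigma+O(\rho)}$ unless it is zero. Hence

$$
w(z,0)=W(z+i\Gamma/2). \tag{A6}
$$

The case $\Gamma=0$ shows that $|W|<1$ in the upper half-plane.

It remains to relate $w$ to the final spectrum. We use the Szegő sum rule for Dirac systems [19,20],

$$
2\pi\int_t^\infty|q|^2ds=-\int\ln\big(1-|w(x,t)|^2\big)\,dx , \tag{A7}
$$

in which either side is finite if and only if the other is. The right side is finite at $t=0$, because $W(x+i\Gamma/2)$ is continuous, has modulus below one, and is $O(1/|x|)$. It follows that $w(\cdot,t)\to0$ in $L^2$ as $t\to\infty$.

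On the real axis, evolution with Eq. (7) gives

$$
w(x,t)=\frac{\alpha_xw(x,0)+\bar\beta_x}{\beta_xw(x,0)+\bar\alpha_x},
$$

so $|\bar\beta_x/\alpha_x+w(x,0)|\le2|w(x,t)|$. Thus $\bar\beta_x/\alpha_x\to-w(x,0)$ in $L^2$, which proves Eq. (11).

For $\Gamma=0$ one has $w(x,t)=e^{-i\sigma t^2/2}W(x-\sigma t)\to0$, which gives the linear spectrum in the same way. Its limits are $n^{\rm lin}_x\simeq\mu^2/x^2$ as $x\to-\infty$ and $n^{\rm lin}_x\to e^{\tau_0}-1$ as $x\to+\infty$.

### 2. The depletion law

Use $1+n_x=(1-|w|^2)^{-1}$ in Eq. (A5) on the real axis. This gives

$$
\sigma\,\partial_x\ln(1+n_x)=-\Gamma n_x-2\mu\,{\rm Re}\,W(x+i\Gamma/2). \tag{A8}
$$

Integrating, we find $1+n_x=Ge^{-\ell}$, where

$$
\ln G(x)=-\frac{2\mu}\sigma\int_{-\infty}^x{\rm Re}\,W(x'+i\Gamma/2)\,dx' .
$$

For $\Gamma=0$ this function is $G_0=1+n^{\rm lin}_x$. By Cauchy's theorem the two integrals differ by the integral of $W$ over a vertical segment of length $\Gamma/2$. Since $|W|\le1$,

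$$
|\ln(G/G_0)|\le\frac{\mu\Gamma}\sigma=\frac{\epsilon\Gamma}{4H}.
$$

Equation (12) now becomes the linear equation $\partial_xe^\ell=(\Gamma/\sigma)(G-e^\ell)$, with solution

$$
e^{\ell(x)}=\frac\Gamma\sigma\int_{-\infty}^xG(x')\,e^{-\Gamma(x-x')/\sigma}dx' .
$$

Replacing $G$ by $G_0$ proves Eq. (13) with the stated error.

Finally, set $\Gamma=0$ in Eqs. (A5) and (A8):

$$
\sigma\,{\rm Im}\,W'=(x+2\mu\,{\rm Im}\,W)\,{\rm Re}\,W,\qquad \sigma G_0'=-2\mu G_0\,{\rm Re}\,W .
$$

The function $K=G_0\,(x+2\mu\,{\rm Im}\,W)$ therefore satisfies $K'=G_0$. Since $K-x\to0$ as $x\to-\infty$, we have $K=x+\int_{-\infty}^xn^{\rm lin}_{x'}dx'$.

For $x>2\mu$, the ratio $K'/K$ lies between $1/(x+2\mu)$ and $1/(x-2\mu)$. Thus $K/(x+2\mu)$ increases and $K/(x-2\mu)$ decreases, both to the limit $e^{\tau_0}$. This proves Eq. (14).
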